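\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\def\mc{\mathcal}
\def\ms{\mathscr}
\def\a{\alpha}
\def\b{\beta}
\def\t{\theta}
\def\g{\gamma}
\def\s{\sigma}
\def\l{\lambda}
\def\p{\partial}
\def\e{\varepsilon}
\def\k{\kappa}
\def\R{\mathbb{R}}

\title{Universality of the global bifurcation diagrams in\\ Moore--Nehari type problems with a spectral parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the shapes that the components of the set of positive solutions of \eqref{1.1} can take over a half-line $\l\geq\l_0$. By analyticity, they are plane graphs whose inner vertices have even degree. We prove that there is no other restriction, for every $p>1$, even if the weight only takes the values $0$ and $1$. The component bifurcating from $(\pi^2,0)$ can be any such graph. Moreover, the weight can be chosen so that the positive solutions with $\l\geq\l_0$ consist \emph{exactly} of one curve without turning points and an arbitrarily prescribed family of further components. In particular, a plane graph is a union of isolas if, and only if, all its vertices have even degree. In every bounded domain of dimension $N\geq2$, every connected even graph, planar or not, is an isola for some weight.

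\vspace{0.2cm}
\noindent{\bf Keywords}: Moore--Nehari equation. Global bifurcation diagrams. Isolas. Exact multiplicity. Melnikov function.\\
\noindent{\bf MSC 2020}: 34B08, 34B18, 34C23, 35B32.
\end{abstract}

\section{Introduction}\label{sec1}

\noindent This paper deals with the superlinear boundary value problem
\begin{equation}\label{1.1}
\left\{\begin{array}{l}
-u''=\l u+a(x)u^p,\quad x\in(0,1),\\[1pt]
u(0)=u(1)=0,
\end{array}\right.
\end{equation}
for a fixed exponent $p>1$ and a bounded weight $a\gneq0$, with $\l$ as the bifurcation parameter. We call $a$ a \emph{Moore--Nehari weight} if it is the characteristic function of a finite union of intervals. A solution is determined by $\l$ and its initial slope. So, the global bifurcation diagram of \eqref{1.1} is the plane set
$$
\ms S_a:=\{(\l,u'(0))\;:\;u \hbox{ is a positive solution of \eqref{1.1}}\}\cup\{(\pi^2,0)\}.
$$
For $\l_0<\pi^2$, we denote by $\ms S_a[\l_0]$ the part of $\ms S_a$ where $\l\geq\l_0$. The component of $\ms S_a[\l_0]$ containing $(\pi^2,0)$ is the \emph{principal component}, $\ms C_a[\l_0]$. An \emph{isola} is a compact component of $\ms S_a$. Our aim is to find out what these sets can look like.

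For $a=1$, the set $\ms S_a$ is a single curve. Moore and Nehari \cite{MN} discovered that, at $\l=0$, three positive solutions may coexist when $a$ vanishes in a central interval, and Kajikiya, Sim and Tanaka \cite{KST} traced this to a symmetry-breaking bifurcation. Cubillos, L\'opez-G\'omez and Tellini \cite{CLT} computed $\ms S_a$ for several Moore--Nehari weights. They found secondary bifurcations and separate folded curves, and pointed out that the available tools were not enough to obtain these diagrams analytically. L\'opez-G\'omez, Mu\~noz-Hern\'andez and Zanolin \cite{LMZ}, whose paper is our starting point, set out to describe the global structure of $\ms S_a$ in terms of the weight. For one central vanishing interval, they proved that the symmetric solutions form a curve, and they constructed pairs of asymmetric ones.

The known restrictions on $\ms S_a$ come from the global theory of Rabinowitz \cite{Ra} and from its analytic version, due to Dancer \cite{Da} (see also L\'opez-G\'omez and Sampedro \cite{LS}): the solution set is a graph, and an even number of arcs meet at each positive solution. Sampedro \cite{Sa} has recently used this structure to count unbounded components for sign-changing weights; his results neither produce nor exclude compact ones. Isolas have been constructed for other equations or other parameters in \cite{CLM,LT,LS2}, but we know of no previous example for \eqref{1.1} with $a\geq0$. We will show that the abstract restriction on the components is the only one.

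To be precise, a \emph{diagram} is a nonempty set $K\subset\R^2$ made of finitely many vertices and edges. Each edge is the graph of a continuous function on a compact interval of the horizontal axis. Its two ends are vertices, and it meets vertices and other edges only at these ends. The \emph{degree} of a vertex is the number of edges ending at it, possibly zero. The \emph{left border} of $K$ is the leftmost vertical line meeting $K$. We say that $K$ is
\begin{itemize}
\item \emph{closed}, if all its vertices have even degree;
\item \emph{even}, if all its vertices off the left border have even degree;
\item \emph{rooted}, if it has a unique rightmost point, which is a vertex of degree one (the root), and all the other vertices off the left border have even degree.
\end{itemize}
Two diagrams are \emph{equivalent} if there is a homeomorphism between them of the form $(\tau,\xi)\mapsto(\phi(\tau),\psi(\tau,\xi))$, where $\phi$ is an increasing homeomorphism of $\R$ and $\psi$ is increasing in $\xi$. Thus, equivalent diagrams have the same turning and branching points in the same order, the same nesting of their components, and the same number of points over corresponding values of the parameter. Our main findings, valid for every $p>1$, are the following.

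\begin{enumerate}
\item[(F1)] A connected diagram is equivalent to $\ms C_a[\l_0]$, for some Moore--Nehari weight $a$ and some $\l_0$, if, and only if, it is rooted. The same holds for smooth weights arbitrarily close to $1$ in $\mc C^k[0,1]$, for any $k$.
\item[(F2)] A diagram is equivalent to $\ms S_a[\l_0]\setminus\ms C_a[\l_0]$, for some Moore--Nehari weight $a$ and some $\l_0$, if, and only if, it is even. Moreover, $\ms C_a[\l_0]$ can be taken to be a curve of nondegenerate solutions, so that \emph{all} the positive solutions with $\l\geq\l_0$ are prescribed.
\item[(F3)] A diagram is equivalent to a union of isolas of \eqref{1.1}, for some Moore--Nehari weight, if, and only if, it is closed.
\item[(F4)] Given any odd positive integers $n_1,\dots,n_k$, there are a Moore--Nehari weight and $\l_1<\dots<\l_{k+1}<0$ such that \eqref{1.1} has exactly $n_i$ positive solutions for $\l\in(\l_i,\l_{i+1})$, and exactly one for $\l\in(\l_{k+1},\pi^2)$.
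\item[(F5)] Let $\Omega\subset\R^N$, $N\geq2$, be a bounded domain, and let $p$ be subcritical. Then every finite connected graph with even degrees, planar or not, is homeomorphic to an isola of positive solutions of the Dirichlet problem for $-\Delta u=\l u+a(x)u^p$ in $\Omega$, where $a$ is the characteristic function of a finite union of cubes.
\end{enumerate}

\noindent In (F1)--(F4), the weight can also be taken to be a positive polynomial. The necessity of the conditions is essentially known, and Section \ref{sec2} gives a short proof covering all our weights and exponents. Section \ref{sec3} reduces their sufficiency to the construction of one very degenerate solution, and Section \ref{sec4} produces the degeneracy by perturbing a homoclinic connection. Then (F1) is proven in Section \ref{sec5}, (F2)--(F4) in Section \ref{sec6}, and (F5) in Section \ref{sec7}.

Some ideas are borrowed. The perturbation argument is of Poincar\'e--Melnikov type, as in Ambrosetti and Malchiodi \cite{AM}, and Lemma \ref{le3.1} uses the vector field method of Kuo \cite{Ku}. Realizing arbitrary jets is the strategy of Pol\'a\v cik \cite{Po} for parabolic equations. Obtaining them by duality and then rescaling is the strategy of Dipierro, Savin and Valdinoci \cite{DSV} for $s$-harmonic functions. In \cite{Po}, as in the realization theorem of Fiedler and Rocha \cite{FR}, the whole nonlinearity is free. Here its dependence on $u$ and $\l$ is fixed, and only a nonnegative function of $x$ can be chosen. The perturbations that create the degeneracy may also create many unwanted solutions. We remove them by adding a strong concentrated weight far away.

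The value $\l_0$ and the number of intervals of the weight depend on the diagram, and nothing is claimed for $\l<\l_0$. In (F1), the set $\ms S_a[\l_0]$ may have further components. We do not know whether every rooted diagram is equivalent to the whole of some $\ms S_a[\l_0]$.

\section{Structure of the set of positive solutions}\label{sec2}

\noindent In this section we obtain the necessary conditions, and we study the dependence of $\ms S_a$ on the weight. It is convenient to admit as weights the elements of $\ms M$, the set of finite nonnegative Borel measures $\mu$ on $[0,1]$ with $\mu((0,1))>0$. We write $\mu_n\rightharpoonup\mu$ for weak-$*$ convergence. Multiplying a weight by a positive constant only rescales the solutions, so it does not change the diagram up to equivalence.

\subsection{The shooting maps}

\noindent For $\l\leq\pi^2$ and $\s\geq0$, let $v$ be the continuous solution of
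\begin{equation}\label{2.1}
v(x)=x-\int_{[0,x)}(x-y)\big[\l v(y)\,dy+\s v_+^p(y)\,d\mu(y)\big],
\end{equation}
and set $E_\mu(\l,\s):=v(1)$. If $\s=s^{p-1}$, then $u=sv$ is the solution with $u(0)=0$ and $u'(0)=s$, as long as it is positive. While $v>0$, it lies below the solution for $\s=0$. After its first zero it solves the linear equation, and it stays negative up to $x=1$ because $\l\leq\pi^2$. Hence $v$ is globally defined, and $(\l,s)\in\ms S_\mu$ if, and only if, $E_\mu(\l,s^{p-1})=0$. Note that
\begin{equation}\label{2.2}
E_\mu(\l,0)>0=E_\mu(\pi^2,0)\;\;\hbox{for }\l<\pi^2,\qquad
\p_\s E_\mu(\pi^2,0)=-\int\Big(\frac{\sin\pi y}{\pi}\Big)^{p+1}d\mu<0.
\end{equation}
Given $x_0\in(0,1)$, we denote by $\g^-_\mu(\l,s)$ the Cauchy data at $x_0$ of the solution with $(u,u')(0)=(0,s)$, and by $\g^+_\mu(\l,s)$ those of the solution with $(u,u')(1)=(0,-s)$. The point $x_0$ will never be an atom of the weights involved.

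\begin{lemma}\label{le2.1}
Suppose that $\mu_n\rightharpoonup\mu$ in $\ms M$, and let $\l_0<\pi^2$.
\begin{enumerate}
\item[\rm(a)] There are no positive solutions for $\l\geq\pi^2$, and the sets $\ms S_{\mu_n}[\l_0]$ are uniformly bounded.
\item[\rm(b)] $E_\mu$ and $\p_\s E_\mu$ are continuous, and they are the locally uniform limits of $E_{\mu_n}$ and $\p_\s E_{\mu_n}$.
\item[\rm(c)] Near the values of $(\l,s)$ given by a positive solution for $\mu$, the maps $\g^\pm_\mu$ are real analytic, $\p_s\g^\pm_\mu\neq0$, and $\g^\pm_{\mu_n}\to\g^\pm_\mu$ in $\mc C^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
A positive solution with $\l\geq\l_0$ satisfies $-u''+(1+|\l_0|)u\geq0$. By the maximum principle on each side of a maximum point, $u(x)\geq c\|u\|_\infty x(1-x)$, with $c=c(\l_0)>0$. Thus, the identity
$$
(\pi^2-\l)\int_0^1u\sin\pi x\,dx=\int u^p\sin\pi x\,d\mu_n
$$
gives $\l<\pi^2$ and a uniform bound for $\|u\|_\infty$. The equation then bounds $u'(0)$. This proves (a).

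Let $v_n$ and $v$ solve \eqref{2.1} for $\mu_n$ and $\mu$, with $(\l,\s)$ in a compact set. The functions $y\mapsto(x-y)_+v_+^p(y)$ form a compact subset of $\mc C[0,1]$, so their integrals against $\mu_n-\mu$ tend to zero uniformly. Hence,
$$
|v_n-v|(x)\leq o(1)+C\int_{[0,x)}|v_n-v|\,(dy+d\mu_n),
$$
and Gronwall's inequality gives $v_n\to v$ uniformly. The same argument gives the continuity in $(\l,\s)$, and it applies to the linear equation satisfied by $\p_\s v$. This proves (b).

For (c), the function $\tilde v=v/x$ is bounded away from zero in $[0,x_0]$, and it solves
$$
\tilde v(x)=1-\int_{[0,x)}\Big(1-\frac yx\Big)\big[\l y\tilde v(y)\,dy+\s y^p\tilde v^p(y)\,d\mu(y)\big].
$$
The kernels $(1-y/x)_+y$ and $(1-y/x)_+y^p$ are continuous, and the power is holomorphic near the range of $\tilde v$. So, the previous argument works in a fixed complex neighborhood of $(\l,\s)$, where it gives holomorphic solutions converging uniformly. As $x_0$ is not an atom, $v_n'(x_0)$ also converges uniformly, and Cauchy's estimates give the convergence in $\mc C^\infty$. Finally, $\p_s\g^-_\mu\neq0$, because these are the Cauchy data of a nonzero solution of the linearized equation. The proof for $\g^+_\mu$ is symmetric.
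\end{proof}

A \emph{regular branch} over $[\l_1,\pi^2]$ is a subset of $\ms S_\mu$ which is the graph of a continuous function on this interval, and along which $\p_\s E_\mu\neq0$. At a positive solution, this inequality means that the solution is nondegenerate, or, equivalently, that the arcs $\g^\pm_\mu(\l,\cdot)$ meet transversally. Lemma \ref{le2.1} and \eqref{2.2} yield two properties, for $\mu_n\rightharpoonup\mu$ and large $n$:
\begin{enumerate}
\item[(P1)] $\ms S_{\mu_n}[\l_1]$ lies in any given neighborhood of $\ms S_\mu[\l_1]$.
\item[(P2)] In a small neighborhood of a regular branch of $\ms S_\mu$ over $[\l_1,\pi^2]$, the set $\ms S_{\mu_n}[\l_1]$ consists of one regular branch.
\end{enumerate}
For instance, $\ms S_1[\l_1]$ is a regular branch for every $\l_1<\pi^2$. Indeed, the time map
$$
u_0\mapsto\int_0^1\Big(\l(1-y^2)+\tfrac2{p+1}u_0^{p-1}(1-y^{p+1})\Big)^{-1/2}dy,\qquad u_0=\|u\|_\infty,
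$$
has a negative derivative, and it takes the value $1/2$ if $\l<\pi^2$ (see \cite[Sect.~2]{LMZ}).

\subsection{The parity condition}

\begin{theorem}\label{th2.1}
For every $\mu\in\ms M$ and $\l_0<\pi^2$, the sets $\ms S_\mu[\l_0]$ and $\ms C_\mu[\l_0]$ are rooted diagrams, and $\ms S_\mu[\l_0]\setminus\ms C_\mu[\l_0]$ is empty or an even diagram. Every isola is a closed diagram.
\end{theorem}

\begin{proof}
By Lemma \ref{le2.1}, $\ms S_\mu[\l_0]$ is compact. By \eqref{2.2}, near $(\pi^2,0)$ it is a single edge ending at this point. Near any other point, Lemma \ref{le2.1}(c) describes the arc $\g^+_\mu(\l,\cdot)$ by an analytic equation $\Psi(\l,\cdot)=0$. Thus, $\ms S_\mu$ is locally the zero set of the analytic function $\Psi(\l,\g_\mu^-(\l,s))$.

For fixed $\l<\pi^2$, the slopes of the positive solutions form a compact subset of $(0,\infty)$. By analyticity, the set of its accumulation points is open, and hence empty. So, this subset is finite. By the Weierstrass preparation theorem, near each of its points $(\l_1,s_1)$ with $s_1>0$, the set $\ms S_\mu$ is the real zero set of a square-free Weierstrass polynomial in $s-s_1$, of some degree $d$. For small $|\l-\l_1|>0$ its roots are simple. Hence, on each side of $\l_1$, the real roots form disjoint graphs ending at $(\l_1,s_1)$, and their number has the parity of $d$. By compactness, $\ms S_\mu[\l_0]$ is a diagram, and $(\pi^2,0)$ is its only vertex of odd degree with $\l>\l_0$. As each component has an even number of odd vertices, $\ms C_\mu[\l_0]$ reaches $\l=\l_0$. All the assertions follow.
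\end{proof}

\section{Polynomial models and their unfoldings}\label{sec3}

\noindent In this section we show that any admissible diagram can be unfolded from a single degenerate solution. We write $z=(\tau,\xi)\in\R\times\R^N$; the case $N\geq2$ is only needed in Section \ref{sec7}. We denote by $\mc B$ a cube $[-\rho,\rho]^{1+N}$, by $\mc P_m$ the space of polynomials in $z$ of degree at most $m$, and by $j^mf\in\mc P_m$ the Taylor polynomial of $f$ at the origin.

\subsection{Stable models of a diagram}

\begin{lemma}\label{le3.1}
Let $F:\mc B\to\R^N$ be smooth, and let $\mc U$ be a relatively open subset of $[-\rho,\rho]\times(-\rho,\rho)^N$ containing $Z:=F^{-1}(0)\cap\bar{\mc U}$. Let $V\subset Z$ be finite and nonempty. Suppose that $F$ is a polynomial near each point of $V$, and that $\det D_\xi F\neq0$ on $Z\setminus V$. Then there are $k\geq2$ and $\eta>0$ with the following property. If $G$ is smooth, $\|G-F\|_{\mc C^k(\mc B)}<\eta$, and $G$ has the same $k$-jets as $F$ at $V$, then $G^{-1}(0)\cap\bar{\mc U}$ is the image of $Z$ by a homeomorphism of $\mc U$ which preserves $\tau$. If $N=1$, this homeomorphism is increasing in $\xi$.
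\end{lemma}

\begin{proof}
Let $d$ be the distance to $V$. By the \L ojasiewicz inequality \cite[Th.~6.4]{BM}, a nonnegative polynomial is bounded below, near an isolated zero, by a multiple of a power of the distance to it. Hence, $|F|+|\det D_\xi F|\geq2c\,d^{k-1}$ in $\bar{\mc U}$, for some $c>0$ and $k\geq2$. For $t\in[0,1]$, set $F_t:=F+t(G-F)$ and $\Delta_t:=\det D_\xi F_t$. By Taylor's formula, $|G-F|\leq C\eta d^k$ and $|D(G-F)|\leq C\eta d^{k-1}$. So, for small $\eta$,
$$
|F_t|+|\Delta_t|\geq c\,d^{k-1}\quad\hbox{in }\bar{\mc U},
$$
and the zeros of $F_t$ in $\bar{\mc U}$ lie in a fixed compact subset of $\mc U$. Let $\chi$ be a cut-off function supported in $\mc U$ and equal to $1$ near this subset. The field
$$
X_t:=-\chi\,\frac{\Delta_t\,\mathrm{adj}(D_\xi F_t)\,(G-F)}{\Delta_t^2+|F_t|^2}
$$
is smooth off $V$, and $|X_t|\leq Cd$. Thus, the system $\dot\tau=0$, $\dot\xi=X_t$ generates homeomorphisms of $\mc U$ fixing $V$. Off $V$, the set $\{(t,z):F_t(z)=0\}$ is a manifold on which $\p_tF_t+D_\xi F_t\,X_t=0$. So, it is invariant, and the time-one map is the required homeomorphism.
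\end{proof}

Let $K$ be an even or a rooted diagram. We set $\iota=0$ in the first case and $\iota=1$ in the second. We translate $K$ so that its left border is $\tau=0$, unless $K$ is closed, in which case we place it in $\{\tau>0\}$.

\begin{lemma}\label{le3.2}
There are a square $\mc B$, a finite set $V\subset\mc B$, integers $2\leq k\leq m$, a number $\eta>0$, and $P\in\mc P_m$, such that:
\begin{enumerate}
\item[\rm(a)] The homogeneous part of degree $m$ of $P$ is $P_\infty=c\,\xi^\iota|z|^{m-\iota}$, with $c>0$ and $m-\iota$ even. Moreover, $\p_\xi^\iota P\geq c'|z|^{m-\iota}$ off the interior of $\mc B$, with $c'>0$, and $\xi^\iota P>0$ on the sides $\xi=\pm\rho$.
\item[\rm(b)] Any $k$-jets at $V$ can be interpolated by an element of $\mc P_m$.
\item[\rm(c)] If $G$ is smooth, $\|G-P\|_{\mc C^k(\mc B)}<\eta$, and $G$ has the same $k$-jets as $P$ at $V$, then the zero set of $G$ in $\mc B\cap\{\tau\geq0\}$ is equivalent to $K$ with $\phi(\tau)=\tau$. Here, if $\iota=1$, the edge of the root is prolonged up to $\tau=\rho$.
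\end{enumerate}
\end{lemma}

\begin{proof}
If $\iota=1$, attach to the root a horizontal half-line pointing to the right. Then add the mirror image in the line $\tau=0$. In the resulting set $K'$, all the vertices have even degree. Let $\tau_1<\tau_2<\cdots$ be their abscissae, and regard every point of $K'$ over some $\tau_i$ as a vertex. Let $l_{ij}$ and $r_{ij}$ count the edges leaving the $j$-th vertex over $\tau_i$ to the left and to the right. These numbers determine $K'$ up to an equivalence preserving $\tau$.

For $l\equiv r$ (mod $2$), set $P_{0,0}:=\tau^2+\xi^2$ and, in the other cases,
\begin{equation}\label{3.1}
P_{l,r}(\tau,\xi):=\xi^{\,l-2\lfloor l/2\rfloor}\prod_{1\leq i\leq l/2}(\xi^2+i\tau)\prod_{1\leq i\leq r/2}(\xi^2-i\tau).
\end{equation}
This polynomial in $\xi$ has $l$ real roots for $\tau<0$, and $r$ for $\tau>0$. They are simple, and they tend to $0$, which is the only root for $\tau=0$. For $\tau$ near $\tau_i$, define
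$$
F(\tau,\xi):=\prod_jP_{l_{ij},r_{ij}}(\tau-\tau_i,\xi-j).
$$
For small $|\tau-\tau_i|>0$, we can write $F=g\prod_j(\xi-\xi_j(\tau))$, with smooth functions $g(\tau,\xi)>0$ and $\xi_1<\xi_2<\cdots$. The number of roots is the same near both ends of $(\tau_i,\tau_{i+1})$. So, we can extend $F$ to $\R^2$ by interpolating $g$ and the $\xi_j$ with a partition of unity in $\tau$, taking $F=\xi^\iota$ for large $|\tau|$. The zero set of $F$ is equivalent to $K'$, and $\p_\xi F\neq0$ on it away from the set $V$ of its vertices. After multiplying $F$ by a positive function equal to $1$ near $V$, we have $F=\xi^\iota$ off the interior of a square $\mc B$, with $\rho\geq1$ and $V\subset\mathrm{int}\,\mc B$. Let $k$ and $2\eta\leq1$ be the constants of Lemma \ref{le3.1} for $\mc U=[-\rho,\rho]\times(-\rho,\rho)$.

Choose a polynomial $P_1$ with the same $k$-jets as $F$ at $V$, and within $\eta/2$ of $F$ in $\mc C^k(\{|z|\leq3\rho\})$. Set
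$$
P:=P_1+\xi^\iota\big(|z|/2\rho\big)^{2n}+P_{2,n},
$$
where $P_{2,n}$ has degree bounded independently of $n$ and cancels the $k$-jets of the middle term at $V$. As $n\to\infty$, the middle term tends to zero in $\mc C^k(\mc B)$, and so we can take $P_{2,n}\to0$. The derivative $\p^\iota_\xi$ of the middle term is at least $(|z|/2\rho)^{2n}$. For large $n$, this exceeds $2|\p_\xi^\iota(P_1+P_{2,n})|$ in $\{|z|\geq3\rho\}$, whereas $\p_\xi^\iota P\geq1/2$ in $\{|z|\leq3\rho\}\setminus\mathrm{int}\,\mc B$. Thus, (a), (b) and (c) hold for large $n$, with $m=2n+\iota$.
\end{proof}

\subsection{Versal unfoldings}

\noindent Let $P\in\mc P_m$, and let $P_\infty$ be its homogeneous part of degree $m$. Consider a function $f_\t(z)$, smooth in $(z,\t)$ for $z$ near $0$ and $\t$ in an open subset of $\mc P_m$. We call it a \emph{versal unfolding of $P_\infty$ at $\t_*$} if $j^mf_{\t_*}=P_\infty$ and the derivative of $\t\mapsto j^mf_\t$ at $\t_*$ is invertible. If $P$ comes from Lemma \ref{le3.2}, Taylor's formula gives, for every small $r>0$,
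\begin{equation}\label{3.2}
\p_\xi^\iota f_{\t_*}\geq c|z|^{m-\iota}\;\;\hbox{in }[-r,r]^2,\qquad \xi^\iota f_{\t_*}>0\;\;\hbox{on the sides }\xi=\pm r.
\end{equation}
This notion is stable in the following sense.
\begin{enumerate}
\item[(P3)] Suppose that $f^n\to f$ in $\mc C^\infty$, for $\t$ near $\t_*$ and $z$ in a closed box around $0$. Then, for large $n$, $f^n$ is a versal unfolding of $P_\infty$ at some $\t_n\to\t_*$. If \eqref{3.2} holds, then it holds for $f^n_{\t_n}$ within that box, with the same $r$ and with $c/2$ in place of $c$.
\end{enumerate}
The first assertion follows from the inverse function theorem. The second holds because $f^n_{\t_n}-f_{\t_*}$ has zero $m$-jet and tends to zero in $\mc C^{m+1}$.

\begin{lemma}\label{le3.3}
Let $f_\t$ be a versal unfolding of $P_\infty$ at $\t_*$. Let $V\subset\mc B$ be finite and $k\leq m$, and assume that any $k$-jets at $V$ can be interpolated in $\mc P_m$. Suppose that, in $\mc C^{m+1}(\{|z|\leq r_0\})$, the functions $f_{n,\t}$ depend continuously on $\t$ and converge to $f_\t$ uniformly for $\t$ near $\t_*$. Then there are $\t_n\to\t_*$ such that, for large $n$, the function $G_n(z):=n^mf_{n,\t_n}(z/n)$ has the same $k$-jets as $P$ at $V$, and
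\begin{equation}\label{3.3}
|\p^\a(G_n-P)(z)|\leq\frac Cn(1+|z|)^{m+1-|\a|}\quad\hbox{for }|\a|\leq m,\;|z|\leq nr_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mc Ig\in\mc P_m$ interpolate the $k$-jets of $g$ at $V$, depending linearly on them. The rescaled remainder $g_{n,\t}(z):=n^m(f_{n,\t}-j^mf_{n,\t})(z/n)$ obeys the bound in \eqref{3.3}. Hence, the coefficients of $\mc Ig_{n,\t}$ are $O(1/n)$. Consider the following equation in $\mc P_m$:
$$
(j^mf_{n,\t})(z)=n^{-m}(P-\mc Ig_{n,\t})(nz).
$$
Its two sides are continuous in $\t$, and they converge uniformly to $j^mf_\t$ and $P_\infty$. By the stability of the Brouwer degree, it has solutions $\t_n\to\t_*$. For them, $G_n-P=g_{n,\t_n}-\mc Ig_{n,\t_n}$, which gives both assertions.
\end{proof}

\subsection{Unfolding by Moore--Nehari weights}

\noindent Let $\mu_\t\in\ms M$ depend affinely on $\t$ near $\t_*$, and let $(\l_*,u_*)$ be a positive solution for $\mu_{\t_*}$. A \emph{matching function} at this solution is a function of the form
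$$
f_\t(\tau,\xi)=\Psi_\t\big(\tau,\g^-_{\mu_\t}(\l(\tau),s(\tau,\xi))\big).
$$
Here $\l(\tau)$ is affine and increasing, $s$ is smooth with $\p_\xi s>0$, and $(\l(0),s(0,0))=(\l_*,u_*'(0))$. The function $\Psi$ is smooth. Near the Cauchy data of $u_*$ at $x_0$, $\Psi_\t(\tau,\cdot)$ has nonzero gradient and vanishes exactly on the arc $\g^+_{\mu_\t}(\l(\tau),\cdot)$. Thus, the zeros of $f_\t$ represent $\ms S_{\mu_\t}$ near $(\l_*,u_*'(0))$. We set
$$
\mc R_r:=\{(\l(\tau),s(\tau,\xi))\;:\;0\leq\tau\leq r,\;|\xi|\leq r\}.
$$

\begin{proposition}\label{pr3.1}
Let $K$ and $P$ be as in Lemma \ref{le3.2}. Suppose that a matching function is a versal unfolding of $P_\infty$ at $\t_*$. Then there are positive multiples of Moore--Nehari weights, $a_n\rightharpoonup\mu_{\t_*}$, with the following property. For each small $r>0$ and all large $n$, the set $\ms S_{a_n}\cap\mc R_r$ is equivalent to $K$ and does not meet the sides $\xi=\pm r$. If $\iota=0$, then $\phi(\tau)=\l(\tau/n)$. If $\iota=1$, the root lies on the side $\tau=r$.

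Alternatively, one can take the $a_n$ to be positive polynomials, or $a_n=\mu_{\t_n}$ with $\t_n\to\t_*$.
\end{proposition}

\begin{proof}
Divide $[0,1]$ into $n$ disjoint intervals $J_i$ with left ends $i/n$. According to the kind of weight required, let $a_{n,\t}$ be
$$
n^2\sum_i\mathbf 1_{[\frac in,\,\frac in+\frac{\mu_\t(J_i)}{n^2}]},\qquad
\frac1n+(n+1)\sum_i\mu_\t(J_i)\binom nix^i(1-x)^{n-i},\qquad\hbox{or}\qquad\mu_\t.
$$
In the first case, the intervals are disjoint for large $n$. In each case, $a_{n,\t}$ is weak-$*$ continuous in $\t$, and $a_{n,\t_n}\rightharpoonup\mu_\t$ whenever $\t_n\to\t$. By Lemma \ref{le2.1}(c), the maps $\g^\pm$ for $a_{n,\t}$ converge in $\mc C^\infty$ to those for $\mu_\t$, uniformly for $\t$ near $\t_*$.

In suitable linear coordinates $(X_1,X_2)$ of the phase plane, the arcs $\g^+$ for $\mu_\t$ and $a_{n,\t}$ are graphs, $X_2=g_\t(\tau,X_1)$ and $X_2=g_{n,\t}(\tau,X_1)$. Define $f_{n,\t}$ by evaluating $\Psi_\t(\tau,X_1,X_2+g_\t-g_{n,\t})$ at $\g^-_{a_{n,\t}}(\l(\tau),s(\tau,\xi))$. In a fixed neighborhood of the origin, the zeros of $f_{n,\t}$ represent $\ms S_{a_{n,\t}}$, and Lemma \ref{le3.3} applies. Set $a_n:=a_{n,\t_n}$.

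For large $n$, the zeros of $G_n$ in $\mc B$ are given by Lemma \ref{le3.2}(c). In $[-nr,nr]^2\setminus\mathrm{int}\,\mc B$, \eqref{3.3} gives $|\p_\xi^\iota(G_n-P)|\leq Cr|z|^{m-\iota}$. So, by Lemma \ref{le3.2}(a), $\p^\iota_\xi G_n>0$ there if $r$ is small. For $\iota=0$, this excludes any further zero. For $\iota=1$, it excludes the zeros with $|\tau|\leq\rho\leq|\xi|$, because $\xi G_n>0$ on the sides $\xi=\pm\rho$ of $\mc B$. Together with \eqref{3.2}, it also gives exactly one zero for each $\tau\in[\rho,nr]$. These zeros prolong the edge of the root.
\end{proof}

\section{Perturbing the homoclinic connection}\label{sec4}

\noindent In this section we prepare the construction of versal unfoldings. An affine change of variable transforms the problem
\begin{equation}\label{4.1}
-w''=\nu w+b(y)w^p\;\;\hbox{in }(y_-,y_+),\qquad w(y_\pm)=0,
\end{equation}
into \eqref{1.1}, with $\l=(y_+-y_-)^2\nu$. For $\nu<0$ we always write
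$$
\nu=\tau-1=-\k^2,\qquad w(y)=\k^{\frac2{p-1}}U(t),\qquad t=\k y,
$$
so that $-U''+U=b(t/\k)U^p$. For $b=1$, the energy $\frac12U'^2-\frac12U^2+\frac1{p+1}U^{p+1}$ is constant. We denote by $Q_H$ the solution with energy $H$ and a positive maximum at $t=0$. The homoclinic connection is
$$
Q(t):=Q_0(t)=(2p+2)^{\frac1{p-1}}\,e^t\big(1+e^{(p-1)t}\big)^{-\frac2{p-1}}.
$$
For fixed $t$, the map $(\xi,H)\mapsto(Q_H(t+\xi),Q_H'(t+\xi))$ has Jacobian $1$, as one sees by differentiating the energy with respect to $H$. We use $(\xi,H)$ as local coordinates in the phase plane.

\subsection{Two time maps}

\noindent For small $H>0$, let $T_0(H)$ be the first positive zero of $Q_H$, and let $T_1(H)$ be the first positive zero of $Q_H+Q_H'$. At the latter, $Q_H^{p+1}=(p+1)H$. Set $\omega_0:=2$ and $\omega_1:=p+1$.

\begin{lemma}\label{le4.1}
For $i\in\{0,1\}$, the inverse $H_i$ of $T_i$ is defined and smooth for large $T$. As $T\uparrow\infty$,
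$$
-H_i'(T)=e^{-(\omega_i+o(1))T},\qquad|H_i^{(j)}(T)|\leq e^{-(\omega_i+o(1))T}\quad\hbox{for each }j\geq0.
$$
\end{lemma}

\begin{proof}
Let $g(u):=u^2-\frac2{p+1}u^{p+1}$, so that $g(u)\geq\frac{p-1}{p+1}u^2$ in $[0,1]$. Let $u_H:=0$ if $i=0$, and $u_H:=((p+1)H)^{\frac1{p+1}}$ if $i=1$. Set
$$
J_j(H):=\int_{u_H}^1H^j(2H+g(u))^{-j-\frac12}\,du,\qquad D:=H\frac d{dH}.
$$
Since $Q(0)>1$, the function $T_i-J_0$ is smooth near $H=0$. Moreover,
$$
DJ_j=jJ_j-(2j+1)J_{j+1}-\tfrac1{p+1}\big(H/u_H^2\big)^j,
$$
where the last term is absent if $i=0$. If $i=1$, then $H/u_H^2$ is a multiple of a positive power of $H$. The substitution $u=\sqrt{2H}\,y$ shows that $J_j$ is bounded for $j\geq1$. It also shows that, as $H\downarrow0$, $J_1\to\frac12\int_0^\infty(1+y^2)^{-3/2}dy=\frac12$ if $i=0$, and $J_1\to0$ if $i=1$. Hence $DT_i\to-1/\omega_i$, and $D^jT_i$ is bounded for $j\geq1$. Therefore, $(\log H_i)'\to-\omega_i$, and the higher derivatives of $\log H_i$ are bounded.
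\end{proof}

\subsection{The Melnikov function}

\noindent Let $b=1+\e\b$, with $\b\in\mc C_c^\infty(-y_0,y_0)$. Suppose that $0<\k\leq2$ and $|\xi|\leq1$, and that $|H|$ and $\e>0$ are small. The solution $U$ that equals $Q_H(t+\xi)$ near $t=-\k y_0$ is given, for $t\geq\k y_0$ and as long as it is positive, by
\begin{equation}\label{4.2}
U(t)=Q_{H-\e Y}(t+\xi+\e X),\qquad Y=\int\b(t/\k)\,U^pU'\,dt.
\end{equation}
The functions $X$ and $Y$ are smooth in $(\tau,\xi,H,\e)$, up to $\e=0$, and in any parameters on which $\b$ depends affinely. They are bounded in $\mc C^1$ with respect to $(\xi,H)$, uniformly in $\k$, because $\b(t/\k)$ is uniformly bounded and supported in $[-2y_0,2y_0]$.

For $\k R$ larger than a fixed constant, $U$ is positive up to $t=\k R$ and vanishes there if, and only if,
\begin{equation}\label{4.3}
\Psi(\tau,\xi,H):=\frac{H_0(\k R+\xi+\e X)-H}\e+Y=0.
\end{equation}
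Note that $\p_H\Psi=-1/\e+O(1)<0$. So, $\Psi$ and $-\Psi$ can be used to build matching functions, with $x_0$ corresponding to $y=-y_0$. At $H=\e=0$, $Y$ becomes the Melnikov function
$$
M_\b(\tau,\xi):=\k\int\b(y)W'(\k y+\xi)\,dy,\qquad W:=\frac{Q^{p+1}}{p+1}.
$$
A direct computation gives
$$
W'(t)=e^{(p+1)t}\,\Xi(e^{(p-1)t}),\qquad
\Xi(\zeta):=(2p+2)^{\frac{p+1}{p-1}}(1-\zeta)(1+\zeta)^{-\frac{3p+1}{p-1}}=\sum_{n\geq0}\Xi_n\zeta^n,
$$
where the series converges for $|\zeta|<1$, and $(-1)^n\Xi_n>0$ for all $n$. Hence,
$$
M_\b(0,\xi)=e^{(p+1)\xi}\,\Theta_\b(e^{(p-1)\xi}),\qquad
\Theta_\b(\zeta):=\int\b(y)e^{(p+1)y}\,\Xi(\zeta e^{(p-1)y})\,dy.
$$
The next result is the source of the universality. Although $\b$ is a function of one variable, the jets of $M_\b$ in both variables are arbitrary. Moreover, one can control its sign on a half-line at the same time.

\begin{lemma}\label{le4.2}
Let $P_\infty$ be a homogeneous polynomial of degree $m$ in $(\tau,\xi)$. There is an affine map $\t\mapsto\b_\t$, from $\mc P_m$ to $\mc C^\infty_c(\R)$, such that $j^mM_{\b_\t}=P_\infty+\t$. If $P_\infty(0,\xi)>0$ for $\xi<0$, it can be chosen so that $\Theta_{\b_0}>0$ in $[0,1)$.
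\end{lemma}

\begin{proof}
For $i\geq0$, $j\geq1$ and $i+j\leq m$, set
$$
c_{ij}(\b):=\p_\xi^i\p_\k^j(M_\b/\k)\big|_{\k=1,\,\xi=0}=\int\b(y)\,y^jW^{(i+j+1)}(y)\,dy.
$$
We claim that the linear map $\b\mapsto(\Theta_\b,(c_{ij}(\b)))$ has dense range in $\mc C^m[0,1]\times\R^{m(m+1)/2}$. Suppose that a continuous functional $(\Lambda,(d_{ij}))$ annihilates the range. Since $\b$ is arbitrary,
$$
e^{(p+1)y}\Lambda\big[\zeta\mapsto\Xi(\zeta e^{(p-1)y})\big]+\sum_{i,j}d_{ij}\,y^jW^{(i+j+1)}(y)=0\quad\hbox{for all }y\in\R.
$$
For $y<0$ the series of $\Xi(\zeta e^{(p-1)y})$ converges in $\mc C^m[0,1]$. With $p_n:=p+1+n(p-1)$, we get
$$
\sum_{n\geq0}\Xi_ne^{p_ny}\Big(\Lambda[\zeta^n]+\sum_{i,j}d_{ij}\,p_n^{i+j}y^j\Big)=0.
$$
The polynomials in parentheses have coefficients $O(1+n^m)$. Letting $y\downarrow-\infty$, we see by induction on $n$ that all of them vanish. Thus, $\Lambda[\zeta^n]=0$ for all $n$, and hence $\Lambda=0$. Also, $\sum_id_{ij}p_n^i=0$ for all $n$ and $j$, and hence $d_{ij}=0$. The claim follows from the Hahn--Banach theorem.

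Prescribing $j^mM_\b$ amounts to prescribing the $c_{ij}(\b)$ and the $m$-jet of $\Theta_\b$ at $\zeta=1$. These conditions define a closed affine subspace of finite codimension, and a dense linear subspace meets it in a dense subset. In particular, $\b\mapsto j^mM_\b$ is onto. So, $\b_\t$ can be built from a linear right inverse and any $\b_0$ with $j^mM_{\b_0}=P_\infty$.

For the last assertion, choose $\Theta_*\in\mc C^\infty[0,1]$, positive in $[0,1)$, such that $e^{(p+1)\xi}\Theta_*(e^{(p-1)\xi})=P_\infty(0,\xi)$ for small $\xi\leq0$. Then $\Theta_*\geq c(1-\zeta)^m$ for some $c>0$. By the previous paragraph, there is $\b_0$ with $j^mM_{\b_0}=P_\infty$ and $\|\Theta_{\b_0}-\Theta_*\|_{\mc C^m}<c/2$. The difference has zero $m$-jet at $\zeta=1$. Therefore, $\Theta_{\b_0}\geq\frac c2(1-\zeta)^m$.
\end{proof}

\section{A realization result for the principal component}\label{sec5}

\noindent In this section we place the degenerate solution on the curve bifurcating from $(\pi^2,0)$. The size of the perturbation is chosen so that the boundary conditions dominate it until just before that solution is reached. Together with Theorem \ref{th2.1}, the next result proves (F1).

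\begin{theorem}\label{th5.1}
For every rooted diagram $K$, there are a Moore--Nehari weight $a$ and $\l_0<0$ such that $K$ is equivalent to a union of components of $\ms S_a[\l_0]$, with the root at $(\pi^2,0)$. One can also take $a$ to be a positive polynomial, or a smooth function arbitrarily close to $1$ in any given $\mc C^k[0,1]$.
\end{theorem}

\begin{proof}
Let $P$ be given by Lemma \ref{le3.2}, with $\iota=1$. Changing the sign of the functions in Lemma \ref{le4.2}, we get $\b_\t$ such that $-M_{\b_\t}$ is a versal unfolding of $P_\infty$ at $\t=0$. Fix $r\leq1/2$ such that $-M_{\b_0}$ satisfies \eqref{3.2}. For large $R$, consider \eqref{4.1} in $(-R,R)$, with
$$
b=1+\e\b_\t,\qquad\e:=e^{-2R\sqrt{1-r/2}}.
$$
Up to a constant factor, the corresponding weight in \eqref{1.1} is $\mu_\t=1+\e\b_\t(R(2x-1))$. It tends to $1$ in every $\mc C^k[0,1]$ as $R\uparrow\infty$. Moreover, $\l=\l(\tau)=-4\k^2R^2$.

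\smallskip
\noindent\emph{Step 1: The degenerate solution.} Suppose that $\k R\geq C_1$, where $C_1$ is a large constant, and that $|\xi|\leq r$. The boundary condition at $-R$ reads $H=H_0(\k R-\xi)$, and the initial slope has a positive derivative in $\xi$. Substituting in $-\Psi$, we obtain
$$
f_\t(\tau,\xi)=\frac B\e-Y,\qquad B:=H_0(\k R-\xi)-H_0(\k R+\xi+\e X).
$$
Its zeros give positive solutions, and its simple zeros in $\xi$ give nondegenerate ones. By Lemma \ref{le4.1}, $B/\e\to0$ and $Y\to M_{\b_\t}$ in $\mc C^\infty$, for $|\tau|\leq r/4$ and $|\xi|\leq r$. By (P3), $f_\t$ is a matching function and a versal unfolding of $P_\infty$ at some $\t_R\to0$.

\smallskip
\noindent\emph{Step 2: Joining it to $(\pi^2,0)$.} We claim that, for large $R$, $f:=f_{\t_R}$ satisfies
\begin{equation}\label{5.1}
\p_\xi f(\tau,\xi)>0,\qquad\pm f(\tau,\pm r)>0,\qquad\hbox{if }\tau>0,\;\k R\geq C_1,\;|\xi|\leq r.
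\end{equation}
For $\tau\leq r/4$, this is part of (P3). To treat the other values, let $d(T)>0$ be the minimum of $-H_0'$ in $[T-1,T+1]$. As $X$ is bounded in $\mc C^1$,
$$
\p_\xi B\geq d(\k R),\qquad\pm B(\tau,\pm r)\geq r\,d(\k R).
$$
If $r/4\leq\tau\leq r$, then $-Y\to-M_{\b_0}$ in $\mc C^1$, so both terms of $f$ satisfy \eqref{5.1}. If $\tau\geq r$, Lemma \ref{le4.1} gives
$$
d(\k R)\geq e^{-(2\sqrt{1-r}+o(1))R},
$$
so that $d(\k R)/\e\to\infty$ uniformly, whereas $Y$ is bounded in $\mc C^1$. This proves \eqref{5.1}.

Thus, a curve of nondegenerate solutions, parameterized by $\l\in(-4R^2,-4C_1^2]$, leaves the degenerate solution. On the other hand, since $\mu_{\t_R}\to1$, (P1) and (P2) show that $\ms S_{\mu_{\t_R}}[-4C_1^2]$ is a regular branch for large $R$. Hence, the curve continues along this branch up to $(\pi^2,0)$. We fix such an $R$, and set $\l_0:=-4R^2$.

\smallskip
\noindent\emph{Step 3: Unfolding.} Let $a_n$ be given by Proposition \ref{pr3.1}, and take $r'>0$ small. The part of the previous curve over $[\l(r'),\pi^2]$ is a regular branch. By \eqref{3.2}, it ends at an interior point of the side $\tau=r'$ of $\mc R_{r'}$. For large $n$, by (P2), it perturbs into an isolated regular branch of $\ms S_{a_n}$. This branch ends at the only point of $\ms S_{a_n}$ on that side, which is the root of $\ms S_{a_n}\cap\mc R_{r'}$. The union of these two sets is compact, open in $\ms S_{a_n}[\l_0]$, and equivalent to $K$.
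\end{proof}

\section{An exact realization result}\label{sec6}

\noindent In this section we control all the positive solutions with $\l\geq\l_0$. Together with Theorem \ref{th2.1}, the next result proves (F2) and (F3). It also proves (F4): it suffices to take vertices $(i,0)$, $1\leq i\leq k+1$, and to join $(i,0)$ to $(i+1,0)$ by $n_i-1$ edges.

\begin{theorem}\label{th6.1}
For every even diagram $K$, there are a Moore--Nehari weight $a$ and $\l_0<0$ such that $\ms C_a[\l_0]$ is a regular branch and $\ms S_a[\l_0]\setminus\ms C_a[\l_0]$ is equivalent to $K$, with $\phi$ affine. If $K$ is closed, the latter set lies in $\{\l>\l_0\}$, so that it consists of isolas. One can also take $a$ to be a positive polynomial.
\end{theorem}

Throughout this section, $P$ is given by Lemma \ref{le3.2}, with $\iota=0$, and $\b_\t$ by Lemma \ref{le4.2}, with $\Theta_{\b_0}>0$ in $[0,1)$. We take $y_0$ so large that $Q(y_0)<1$. First, we construct a degenerate solution on a half-line, whose tail is smaller than that of any other solution. Then we add a point mass, which prevents larger tails from meeting the boundary condition.

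\subsection{A problem on a half-line}

\noindent For large $R$, set $\e:=1/R$ and $b_\t:=(1+\e\b_\t)\mathbf 1_{[-R,R]}$. We look for positive solutions of
\begin{equation}\label{6.1}
-w''=\nu w+b_\t w^p\;\;\hbox{in }(-\infty,R),\qquad w(R)=0,\qquad w=Ie^{\k(y-R)}\;\;\hbox{for }y\leq-R,
\end{equation}
where $I>0$. At $t=-\k R$ we have $U'=U$. So, the solution with
$$
I=I(\tau,\xi):=\k^{\frac2{p-1}}e^{2\k R}\big((p+1)H_1(\k R-\xi)\big)^{\frac1{p+1}}
$$
is $U=Q_H(t+\xi)$ in $[-\k R,-\k y_0]$, with $H=H_1(\k R-\xi)$. Note that $\p_\xi I>0$, and that $I\to0$ as $\xi\downarrow-\infty$. For $|\xi|\leq1$, this gives a positive solution of \eqref{6.1} if, and only if,
$$
f_\t(\tau,\xi):=\Psi(\tau,\xi,H_1(\k R-\xi))=0.
$$

\begin{lemma}\label{le6.1}
There are $R$, $r>0$ and $\t_*$ such that $1/2<b_{\t_*}<2$ in $[-R,R]$, and $f_\t$ is a versal unfolding of $P_\infty$ at $\t_*$. Moreover, for $\t=\t_*$ and $\nu=-1$, the only positive solution of \eqref{6.1} with $I\leq I^*:=I(0,r)$ is the one with $I=I_*:=I(0,0)$.
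\end{lemma}

\begin{proof}
By Lemma \ref{le4.1}, $f_\t\to M_{\b_\t}$ in $\mc C^\infty$ near the origin, as $R\uparrow\infty$. By (P3), $f_\t$ is a versal unfolding of $P_\infty$ at some $\t_R\to0$, and $f_{\t_R}\geq c|z|^m$ in a square $[-r,r]^2$ independent of $R$. It remains to exclude the solutions with $\xi\leq-r$, for large $R$.

Suppose that they exist along a sequence $R\uparrow\infty$. Here $\k=1$, so $U=w$. In $[-R,-y_0]$, the function $U=Q_H(\cdot+\xi)$ is increasing, and $H\to0$. Thus,
$$
\delta:=U(-y_0)\leq Q(-y_0-r)+o(1)<1.
$$
By the energy relation, $U'^2\geq\frac{p-1}{p+1}U^2$ in that interval. Hence, for some $c>0$,
$$
H=\frac{U^{p+1}(-R)}{p+1}\leq e^{-c(R-y_0)}\delta^{p+1}.
$$
Since $U(R)=0$, the energy in $[y_0,R]$ is positive. As in \eqref{4.2}, this means that
\begin{equation}\label{6.2}
\int\b_{\t_R}U^pU'\,dt<H/\e=o(\delta^{p+1}).
\end{equation}
Along a subsequence, either $\delta\to Q(-y_0+\xi_0)$ for some $\xi_0\leq-r$, or $\delta\to0$. In the first case, $U\to Q(\cdot+\xi_0)$ in $\mc C^1[-y_0,y_0]$, and \eqref{6.2} gives $M_{\b_0}(0,\xi_0)\leq0$. In the second, $U'(-y_0)/\delta\to1$, so $U/\delta\to e^{t+y_0}$ in $\mc C^1[-y_0,y_0]$, and \eqref{6.2} gives $\Theta_{\b_0}(0)\leq0$. Both conclusions contradict the positivity of $\Theta_{\b_0}$ in $[0,1)$.
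\end{proof}

\subsection{Adding a point mass}

\begin{proof}[Proof of Theorem \ref{th6.1}]
We keep $R$ fixed as in Lemma \ref{le6.1}, and $\t$ near $\t_*$. For large $L$, set
$$
\ell:=L+R,\qquad q^*:=\max_{\a>0}(2\a-\a^p),\qquad\varsigma:=\frac{I^*}{q^*\sinh\ell}.
$$
We consider \eqref{4.1} in the interval $(-L-\ell,R)$, whose midpoint is $-L$, with the weight
$$
b=\varsigma^{1-p}\delta_{-L}+b_\t,
$$
where $\delta_{-L}$ is the Dirac mass. Let $\mu_\t\in\ms M$ be the corresponding weight in \eqref{1.1}, and set $\l_0:=-4\ell^2$. The range $\l_0\leq\l\leq\pi^2$ becomes $-1\leq\nu\leq(\pi/2\ell)^2$. All the estimates below are uniform in this range.

\smallskip
\noindent\emph{Step 1: An equivalent system.} Let $S$ solve $-S''=\nu S$, with $S(0)=0$ and $S'(0)=1$. In $[0,\ell]$, $S$ is increasing and $S\leq\sinh$. Moreover, $S(\ell)\geq2\ell/\pi$. The quotient $\varrho:=S'(\ell)/S(\ell)$ decreases from $\coth\ell$ to $0$ as $\nu$ increases.

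For a positive solution, write $w(-L)=\varsigma\a$. In the left half of the interval, $w$ solves the linear equation, with initial slope $A:=\varsigma\a/S(\ell)$. In the right half,
\begin{equation}\label{6.3}
w(y)=AS(R-y)+\int_{-R}^R\frac{S(L+\min\{y,y'\})\,S(R-\max\{y,y'\})}{S(\ell)}\,b_\t(y')w^p(y')\,dy'.
\end{equation}
In particular, for $-L\leq y\leq-R$,
\begin{equation}\label{6.4}
w(y)=AS(R-y)+I\,\frac{S(L+y)}{S(\ell)},\qquad I:=\int_{-R}^RS(R-y')\,b_\t w^p\,dy'.
\end{equation}
The condition at the point mass is $w'(-L^-)-w'(-L^+)=\varsigma\a^p$. By \eqref{6.4}, it reads
\begin{equation}\label{6.5}
2\varrho\a-\a^p=q,\qquad q:=\frac I{\varsigma S(\ell)}=q^*\,\frac I{I^*}\,\frac{\sinh\ell}{S(\ell)}.
\end{equation}
The problem is equivalent to \eqref{6.3} and \eqref{6.5}. By \eqref{6.5}, $\a^{p-1}\leq2\coth\ell<3$. Hence, $A\to0$ as $L\uparrow\infty$.

For $y\in[-R,R]$, the kernel in \eqref{6.3} is at most $S(R-y')\leq\sinh2R$. So, there is $\eta>0$, independent of $L$, such that the integral term has Lipschitz constant $1/2$ in the set $\{0\leq w\leq\eta\}\subset\mc C[-R,R]$. We call a positive solution \emph{small} if it lies in this set, and \emph{large} otherwise.

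\smallskip
\noindent\emph{Step 2: The small solutions form a regular branch.} For large $L$ and $0<\a^{p-1}\leq3$, \eqref{6.3} has a unique solution in that set. It is of class $\mc C^1$ in $A$, with $\|w\|_\infty\leq CA$ and $\|\p_Aw\|_\infty\leq C$. Thus, $q$ becomes a function of $(\nu,\a)$, and
$$
0\leq q+\a|\p_\a q|\leq C\varsigma^{p-1}S(\ell)^{-p-1}\a^p=o(1)\,\a^p.
$$
Now \eqref{6.5} reads $\a^{p-1}+q/\a=2\varrho$. The left-hand side equals $(1+o(1))\a^{p-1}$, and its derivative in $\a$ is positive. So, there is exactly one root for each $\nu<(\pi/2\ell)^2$. It is simple, and it tends to zero with $\varrho$. As the linearization of \eqref{6.3} in $w$ is invertible, these solutions are nondegenerate. They form a regular branch over $[\l_0,\pi^2]$.

\smallskip
\noindent\emph{Step 3: Locating the large solutions.} Consider large solutions along a sequence with $L\uparrow\infty$ and $\t\to\t_*$. By \eqref{6.3}, $\eta<A\sinh2R+I$. By \eqref{6.5}, $q\leq q^*+o(1)$. Therefore,
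$$
\frac\eta2\leq I\leq(I^*+o(1))\,\frac{S(\ell)}{\sinh\ell}.
$$
The last quotient is at most $1$, and it tends to zero if $\nu$ stays away from $-1$. Hence $\nu\to-1$ and, along a subsequence, $I\to I_\infty\in(0,I^*]$. By \eqref{6.4}, the Cauchy data of $w$ at $-R$ converge to those of $I_\infty e^{y-R}$. The limit is a nonzero nonnegative solution of \eqref{6.1}, and so it is positive. By Lemma \ref{le6.1}, $I_\infty=I_*$. Consequently, $I=I(z)$ with $z=(\tau,\xi)\to0$.

\smallskip
\noindent\emph{Step 4: Exactly one large solution survives.} For small $|z|$ and $|A|$, regarded as independent variables, take the Cauchy data at $-R$ of \eqref{6.4} with $I=I(z)$. Continue the solution up to $y=-y_0$, and let $F_{L,\t}(z,A)$ be the value of $\Psi$ there. Since $S(L+y)/S(\ell)\to e^{\k(y-R)}$, with all derivatives,
$$
F_{L,\t}\to F_{\infty,\t}\;\;\hbox{in }\mc C^\infty,\qquad F_{\infty,\t}(z,0)=f_\t(z).
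$$
We claim that $\p_AF_{\infty,\t_*}(0,0)>0$. Indeed, the Wronskian of $e^{y-R}$ and $\sinh(R-y)$ is $-1$, and the flow preserves area. So, the coordinates $(\xi,H)$ at $-y_0$, as functions of $(I,A)$, satisfy $\xi_IH_A-\xi_AH_I=-1$. Moreover, $\xi_I>0$, and $\Psi_\xi\xi_I+\Psi_HH_I=0$ because $\p_\xi f_{\t_*}(0)=0$. Hence,
\begin{equation}\label{6.6}
\p_AF_{\infty,\t_*}(0,0)=\Psi_\xi\xi_A+\Psi_HH_A=-\Psi_H/\xi_I>0.
\end{equation}

Choose $\chi\in\mc C^\infty_c(0,q^*)$, with $0\leq\chi\leq1$ and $\chi=1$ near $q^*I_*/I^*$. For $q\in\mathrm{supp}\,\chi$ and $\varrho$ near $1$, the equation $2\varrho\a-\a^p=q$ has two positive roots. The smaller one, $\a_1(q,\varrho)$, is smooth, and $\p_q\a_1>0$. With $q$ defined by \eqref{6.5} for $I=I(z)$, set
$$
A_L(z):=\frac{\varsigma}{S(\ell)}\,\chi(q)\,\a_1(q,\varrho),\qquad f_{L,\t}(z):=F_{L,\t}(z,A_L(z)).
$$
The factor $\varsigma/S(\ell)$ is exponentially small, whereas each differentiation costs at most a factor $O(L)$. So, $A_L\to0$ and $f_{L,\t}\to f_\t$ in $\mc C^\infty$, in a fixed neighborhood of the origin. By (P3), $f_{L,\t}$ is a versal unfolding of $P_\infty$ at some $\t_L\to\t_*$, and $f_{L,\t_L}\geq c|z|^m$ in a fixed square.

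Take $\t=\t_L$. By Step 3, for large $L$, every large solution corresponds to small values of $z$ and $A$, with $F_{L,\t_L}(z,A)=0$. By \eqref{6.5}, $A\geq A_L(z)$. Thus, \eqref{6.6} gives
$$
0=F_{L,\t_L}(z,A)\geq f_{L,\t_L}(z)\geq c|z|^m,
$$
and the first inequality is strict unless $A=A_L(z)$. Therefore, $z=0$ and $A=A_L(0)$.

Conversely, for fixed $L$, we have $\chi(q)=1$ near $z=0$. There, $A_L(z)$ is the initial slope of a solution given by \eqref{6.4} with $I=I(z)$, and $\p_\xi A_L>0$. So, $z=0$ does give a positive solution, which is large because $I=I_*$, and $f_{L,\t}$ is a matching function at it.

\smallskip
\noindent\emph{Step 5: Unfolding.} Fix a large $L$. We have shown that $\ms S_{\mu_{\t_L}}[\l_0]$ consists of a regular branch and one further point, which lies on $\l=\l_0$. Apply Proposition \ref{pr3.1} at this point, with $\mc R_r$ disjoint from the branch. The set $\mc R_r$ is a neighborhood of the point in $\{\l\geq\l_0\}$. So, by (P1) and (P2), for large $n$, $\ms S_{a_n}[\l_0]$ is the disjoint union of a regular branch and $\ms S_{a_n}\cap\mc R_r$. The latter is equivalent to $K$, with $\phi(\tau)=4\ell^2(\tau/n-1)$. If $K$ is closed, then $K\subset\{\tau>0\}$, which gives the assertion on isolas.
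\end{proof}

\section{A realization result in higher dimensions}\label{sec7}

\noindent In this section, $\Omega$ is a bounded domain of $\R^N$, with $N\geq2$, and $p>1$ satisfies $(N-2)p<N+2$. We consider
\begin{equation}\label{7.1}
-\Delta u=\l u+a(x)u^p\;\;\hbox{in }\Omega,\qquad u\in H^1_0(\Omega).
\end{equation}
Now $Q$ denotes the positive radial solution of $-\Delta Q+Q=Q^p$ in $H^1(\R^N)$, and $W:=Q^{p+1}/(p+1)$. We use the following classical facts (see \cite{GNN,Kw} and \cite[Ch.~4]{AM}). With $d:=(N-1)/2$, one has $r^de^rQ(r)\to A>0$ and $Q'/Q\to-1$ as $r\uparrow\infty$. The kernel of $-\Delta+1-pQ^{p-1}$ in $H^1(\R^N)$ is spanned by the derivatives $\p_iQ$.

The role of the Melnikov function is played by
$$
\Gamma_\b(\tau,\xi):=\int\b(x/\k)W(x+\xi)\,dx,\qquad\k=\sqrt{1-\tau}.
$$
Although $Q$ is no longer explicit, its complex translates approach the one-dimensional homoclinic connection. This is enough to obtain all the jets.

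\begin{lemma}\label{le7.1}
For every $m$, the map $\b\mapsto j^m\Gamma_\b$, from $\mc C_c^\infty(\R^N)$ to $\mc P_m$, is onto.
\end{lemma}

\begin{proof}
In the variables $\log\k$ and $\xi/\k$, the derivatives of $\k^{-N}\Gamma_\b$ at the origin are $\int\b\,\p^\a(x\cdot\nabla)^jW$. So, if the map is not onto, there are polynomials $P_0,\dots,P_J$, with $P_J\neq0$, such that $\sum_jP_j(\p)(x\cdot\nabla)^jW=0$. Choose a unit vector $\omega$ such that $P_J(X\omega)$ is a nonzero polynomial in $X$. Restricting the identity to $x=r\omega$, and dividing by $r^J$, we get
\begin{equation}\label{7.2}
\sum_kc_k(1/r)\,W^{(k)}(r)=0,\qquad\sum_kc_k(0)X^k=X^JP_J(X\omega),
\end{equation}
for finitely many polynomials $c_k$.

Write $Q=Ar^{-d}e^{-r}\varphi$ and $Z(r):=A^{p-1}e^{-(p-1)(r+d\log r)}$. Then $\varphi''-2\varphi'=d(d-1)r^{-2}\varphi-Z\varphi^p$, and $\varphi\to1$ as $r\uparrow\infty$. Hence,
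\begin{equation}\label{7.3}
\varphi(r)=1+\int_0^\infty\frac{1-e^{-2s}}2\Big[\frac{d(d-1)}{(r+s)^2}\varphi(r+s)-Z(r+s)\varphi^p(r+s)\Big]ds.
\end{equation}
For large $C$, consider the open set
$$
\mc O:=\{r\in\mathbb C\;:\;\max\{\mathrm{Re}\,r,\mathrm{Im}\,r\}>C,\;\;\mathrm{Re}\,r+d\log|r|>C\}.
$$
Along a horizontal half-line leaving a point of $\mc O$ to the right, $\mathrm{Re}\,r+d\log|r|$ grows with derivative at least $1/2$. So, $\mc O$ contains these half-lines and is connected. For $r\in\mc O$,
$$
|Z(r+s)|\leq A^{p-1}e^{-(p-1)(C+s/2)},\qquad\int_0^\infty|r+s|^{-2}ds\leq\pi/C.
$$
Thus, \eqref{7.3} defines a contraction on the holomorphic functions in $\mc O$ with $|\varphi-1|\leq1/2$. By uniqueness on the real axis, its fixed point extends $\varphi$. Hence $W$ extends to $\mc O$, and \eqref{7.2} holds there.

Choose $r_n$ with $\mathrm{Im}\,r_n=n$ and $\mathrm{Re}\,r_n+d\log|r_n|=2C$. Along a subsequence, $Z(r_n)\to Z_0\neq0$, and $\varphi(r_n+t)\to\varphi_\infty(t)$ locally uniformly in $\mathrm{Re}\,t>0$. The limit solves \eqref{7.3} with $d=0$ and $Z(t)=Z_0e^{-(p-1)t}$. By uniqueness and the formula for the homoclinic connection in Section \ref{sec4},
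$$
\varphi_\infty(t)=\Big(1+\frac{Z_0}{2p+2}\,e^{-(p-1)t}\Big)^{-\frac2{p-1}}.
$$
Suitable multiples of $W(r_n+t)$ converge to $e^{-(p+1)t}\varphi_\infty^{p+1}(t)$. By \eqref{7.2}, this function solves a nontrivial linear equation with constant coefficients. But it is a series in the infinitely many exponentials $e^{-(p+1+j(p-1))t}$, $j\geq0$, with nonzero coefficients. This is impossible.
\end{proof}

Every finite graph, after subdividing its edges, admits a continuous real function that is injective on each edge. So, the next result proves (F5).

\begin{theorem}\label{th7.1}
Let $K$ be a finite graph all of whose vertices have even degree, and let $\varpi:K\to\R$ be continuous and injective on each edge. Then there is a finite union of cubes in $\Omega$, with characteristic function $a$, such that the set of positive solutions $(\l,u)\in\R\times H_0^1(\Omega)$ of \eqref{7.1} has a compact and relatively open subset homeomorphic to $K$. On this subset, $\l$ is an increasing affine function of $\varpi$.
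\end{theorem}

\begin{proof}
\emph{Step 1: A model.} At a vertex $v$, let $l$ edges leave towards smaller values of $\varpi$, and $r$ towards larger ones. Pair the edges on each side among themselves and, if $l$ and $r$ are odd, pair the two remaining ones. Following the pairs decomposes the edges into closed walks, which we orient. Give an edge the label $0$ if $\varpi$ increases along it, and the label $1$ otherwise. On each side of $v$ the two labels are equally frequent, except for the remaining edges, which have the same label.

With $P_{l,r}$ as in \eqref{3.1}, consider
$$
\Phi_v:=\pm\int_0^{\xi_1}P_{l,r}(\tau,s)\,ds+\xi_2^2+\dots+\xi_N^2.
$$
The set $\nabla_\xi\Phi_v=0$ consists of the origin, $l$ arcs in $\tau<0$, and $r$ arcs in $\tau>0$. On each side, these arcs consist of nondegenerate critical points whose Morse indices are alternately $0$ and $1$. For the appropriate sign, we can assign them to the edges at $v$ so that the index equals the label.

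Translate these models to distinct points with $\tau=\varpi(v)$. Since $N\geq2$, by general position, short pieces of the arcs can be joined by disjoint smooth curves $\xi=\g(\tau)$ so as to form a copy of $K$. The nonsingular symmetric matrices of a given index form a connected open set. So, along each edge there is a smooth path $B(\tau)$ of such matrices that agrees with the Hessians of the models near both ends. In a thin tube around the edge, glue $\frac12\langle B(\xi-\g),\xi-\g\rangle$ to the two models by a partition of unity in $\tau$. This keeps the edge critical, with Hessian $B$. Extend the resulting function to a smooth $\Phi$ on a cube $\mc B$.

Then $F=\nabla_\xi\Phi$ satisfies the assumptions of Lemma \ref{le3.1}, where $Z$ is the copy of $K$, $V$ is its set of vertices, and $\mc U$ is a small neighborhood of $Z$. Let $k$ and $\eta$ be given by that lemma. Choose a polynomial $P$ with the same $(k+1)$-jets as $\Phi$ at $V$, and with $\|\nabla_\xi(P-\Phi)\|_{\mc C^k(\mc B)}<\eta/2$. Take $m>\max\{\deg P,k+1\}$ so large that $\mc P_m$ interpolates all $(k+1)$-jets at $V$. Thus, $P_\infty=0$. By Lemma \ref{le7.1}, there is a linear map $\t\mapsto\b_\t$ with $j^m\Gamma_{\b_\t}=\t$.

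\smallskip
\noindent\emph{Step 2: Reduction in $\R^N$.} Let $\mc X_\g$ be the space of continuous functions with $\|U/Q^\g\|_\infty<\infty$. The operator $\mc G:=(1-\Delta)^{-1}$ is bounded from $\mc X_\g$ to $\mc X_1$ if $\g>1$. Indeed, its kernel is integrable and $O(Q)$ at infinity, and $Q(x-y)\leq Ce^{\g'|y|}Q(x)$ for $1<\g'<\g$. Fix $\zeta\in\mc C_c^\infty(\R^N;\R^N)$ with $\int\zeta_i\,\p_jQ=\delta_{ij}$. For small $\xi\in\R^N$ and $g\in\mc X_{(1-p)/2}$, consider the system
\begin{equation}\label{7.4}
U=\mc G\big((1+g)U^p+c\cdot\zeta\big),\qquad\int\zeta U=\int\zeta Q(\cdot+\xi),
\end{equation}
for $(U,c)$ near $(Q,0)$ in $\mc X_1\times\R^N$. It is smooth, because $U/Q$ is uniformly close to $1$.

The operator $\varphi\mapsto\mc G(pQ^{p-1}\varphi)$ is compact from $\mc X_1$ to $\mc X_\g$, and bounded from $\mc X_\g$ to $\mc X_1$, if $2-p<\g<1$. So, its square is compact in $\mc X_1$, and the linearization of \eqref{7.4} is Fredholm of index zero. It is injective. Indeed, testing with $\p_jQ$ gives $c=0$, and then the second equation excludes the combinations of the $\p_jQ$. Hence, \eqref{7.4} has a locally unique solution, smooth in $(\xi,g)$. For $g=0$, it is $(Q(\cdot+\xi),0)$. Its energy,
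\begin{equation}\label{7.5}
\ms E(\xi,g):=\int\Big[\frac{|\nabla U|^2+U^2}2-\frac{(1+g)U^{p+1}}{p+1}\Big]
=\int\Big[\frac{p-1}{2p+2}(1+g)U^{p+1}+\frac12(c\cdot\zeta)U\Big],
\end{equation}
is smooth, and it satisfies
$$
\p_{\xi_j}\ms E=c\cdot\int\zeta\,\p_jQ(\cdot+\xi),\qquad\p_g\ms E(\xi,0)[g]=-\int g\,W(\cdot+\xi).
$$
In particular, $c=0$ if, and only if, $\nabla_\xi\ms E=0$.

Let $\chi\in\mc C^\infty_c(\R^N)$, with $0\leq\chi\leq1$ and $\chi=1$ near the origin. Set $b_\t(x):=(1-\e\b_\t(x))\chi(\e x)$. As $\e\downarrow0$, the function $\chi(\e x/\k)-1$ and its derivatives in $\k$ are exponentially small in $\mc X_{(1-p)/2}$. Therefore,
$$
f_\t(\tau,\xi):=\frac{\ms E(\xi,b_\t(\cdot/\k)-1)-\ms E(0,0)}\e\longrightarrow\Gamma_{\b_\t}(\tau,\xi)\quad\hbox{in }\mc C^\infty.
$$
By (P3), we can fix a small $\e$ such that $f_\t$ is a versal unfolding of $0$ at some $\t_*$, and $0\leq b_\t\leq2$ for $\t$ near $\t_*$.

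\smallskip
\noindent\emph{Step 3: Passing to $\Omega$.} We can assume that $0\in\Omega$. Divide $\R^N$ into cubes of side $1/n$. In each of them, $J$, take the concentric cube of volume $\frac12\int_Jb_\t$. Let $a_{n,\t}$ be twice the characteristic function of the union of these smaller cubes. It is continuous in $\t$ with values in $L^q$, for every $q<\infty$. Moreover, $a_{n,\t_n}\to b_\t$ weakly-$*$ in $L^\infty$ whenever $\t_n\to\t$.

For $w(y)=U(\k y)$, the first equation of \eqref{7.4} reads
$$
w=(1-\k^{-2}\Delta)^{-1}\big(b_\t w^p+c\cdot\zeta(\k\,\cdot)\big).
$$
Let $D$ be a closed ball containing the supports of $b_\t$, $a_{n,\t}$ and $\zeta(\k\,\cdot)$. We regard the system as a smooth problem for $(w,c)\in\mc C^{1/2}(D)\times\R^N$, near the solution already found, which is positive in $D$. Its linearization at $z=0$, $\t=\t_*$ is a compact perturbation of the identity. It is injective, because an element of its kernel extends to one in $\mc X_1\times\R^N$.

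Now replace $b_\t$ by $a_{n,\t}$, and the resolvent in $\R^N$ by the Dirichlet resolvent $\mc G_{n,\k}$ in $n\Omega$. The operators $\varphi\mapsto\mc G_{n,\k}(a_{n,\t}\varphi)$ and $\varphi\mapsto\mc G_{n,\k}(\mathbf 1_D\varphi)$ on $\mc C^{1/2}(D)$ converge in norm to the former ones, uniformly in $\t$ and in complex $\k$ near $1$. Indeed, a bounded sequence in $\mc C^{1/2}(D)$ has a uniformly convergent subsequence. Its images are bounded in $H^1(\R^N)$, and in $W^{2,q}$ near $D$ for all $q<\infty$. So, they converge in $\mc C^1(D)$ to the solution of the limiting linear problem. Since these operators are holomorphic in $\k$, all their derivatives in $\k$ converge too.

By the implicit function theorem, for large $n$, the new system has a locally unique solution for $(z,\t)$ in a fixed neighborhood of $(0,\t_*)$. It is continuous in $\t$, and it converges to the former one, with all its derivatives in $z$, uniformly in $\t$. Define $f_{n,\t}$ from its energy, as before. By the second formula in \eqref{7.5}, $f_{n,\t}$ satisfies the assumptions of Lemma \ref{le3.3}. Again, $c=0$ if, and only if, $\nabla_\xi f_{n,\t}=0$. In that case, $w>0$ in $n\Omega$ by the maximum principle, and
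$$
u(x)=(2n^2\k^2)^{\frac1{p-1}}w(nx)
$$
solves \eqref{7.1} with $\l=n^2(\tau-1)$ and $a(x)=\frac12a_{n,\t}(nx)$.

Apply Lemma \ref{le3.3} with $k+1$ in place of $k$, and then Lemma \ref{le3.1} to $\nabla_\xi G_n$. For large $n$, the zero set of $\nabla_\xi f_{n,\t_n}$ in $n^{-1}\mc U$ is compact and homeomorphic to $K$, with $\tau=\varpi/n$. By the second equation of \eqref{7.4}, different zeros give different solutions $(\l,u)$. Finally, since $p$ is subcritical, solutions that are close in $\R\times H_0^1(\Omega)$ give functions $w$ that are close in $\mc C^{1/2}(D)$. By local uniqueness, they also come from zeros in $n^{-1}\mc U$. So, the copy of $K$ is relatively open in the set of positive solutions.
\end{proof}

\end{document}
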